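# Gaussian fluctuations of suffix trees and Lempel–Ziv parsings for Markov sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Hwang found the joint limit law of the size and path length of a trie built from independent memoryless strings. We treat the digital trees built from a single text, generated by any finite Markov chain with positive transition probabilities. For the suffix tree we prove a joint central limit theorem for size and path length, and determine the covariance matrix up to a polylogarithmic additive error. We also obtain the variance and limit law of the number of distinct substrings and of the number of LZ77 phrases. Finally, we prove the central limit theorem for the number of LZ78 phrases for Markov sources, an open problem of Jacquet and Szpankowski.

## 1. Introduction

### 1.1 The model

Let $\mathcal A$ be an alphabet of $q\ge2$ letters. A *source* is a stationary Markov chain $(X_i)_{i\in\mathbb Z}$ on $\mathcal A$ with transition probabilities $p(a,b)>0$ and stationary law $\pi$. It is *uniform* if $p\equiv1/q$. Put
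$$\xi_i=-\log p(X_i,X_{i+1}),\qquad I_n=\sum_{i=1}^n\xi_i,\qquad h=\mathbb E\xi_1,\qquad \sigma^2=\lim_{n\to\infty}\frac{\operatorname{Var}I_n}{n}.$$
It is classical that $I_n$ is asymptotically normal if $\sigma>0$, and that $\sigma=0$ only if $-\log p(a,b)=h+g(b)-g(a)$ for some function $g$. Since the rows of $p$ sum to one, such a $g$ is constant. So $\sigma>0$ for every non-uniform source.

Words are finite and nonempty. Write $w@j$ for the event $X_j\cdots X_{j+|w|-1}=w$, and set
$$P(w)=\mathbb P(w@1),\qquad \lambda_w=nP(w),\qquad N_w=\#\{1\le j\le n: w@j\}.$$
As in [JS94, JS16], the *suffix tree* is the trie of the first $n$ suffixes of $X_1X_2\cdots$. Its size and external path length are
$$S_n=1+\sum_w\mathbf 1\{N_w\ge2\},\qquad K_n=n+\sum_wN_w\mathbf 1\{N_w\ge2\}.$$
Let $D_n$ be the number of distinct substrings of $X_1\cdots X_n$.

The Lempel–Ziv algorithms cut $X_1X_2\cdots$ into phrases. The next phrase is the shortest prefix of the remaining text that

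- does not occur at any earlier starting position (LZ77, with unbounded window), or
- is not an earlier phrase (LZ78).

Let $Z_n^{77}$ and $Z_n^{78}$ count the phrases starting in $[1,n]$.

### 1.2 Previous results

**Independent strings.** For memoryless sources, Jacquet and Régnier [JR] proved asymptotic normality in tries. Fuchs and Hwang [FH] showed that size and path length are jointly normal, asymptotically independent for biased bits, and strongly correlated for fair bits. Janson [J] treated general additive functionals. Leckey, Neininger and Szpankowski [LNS] proved normality of the path length for Markov sources.

**Suffix trees.** The means of $S_n$ and $K_n$ agree with those for tries up to $O(n^{1-\varepsilon})$ [JS94, FW, JS16]. Gaither and Ward [GW] analysed the variance of the number of nodes on a single level, for biased memoryless bits. Counts of missing words of a single length are studied in [RR, R]. The mean of $D_n$ is studied in [JLS], and its variance is listed as an open question in [G]. I know of no earlier variance asymptotics or limit law for $S_n$, $K_n$ or $D_n$, even for fair bits.

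**Lempel–Ziv.** The central limit theorem for $Z_n^{78}$ is due to Aldous and Shields [AS] for fair bits, and to Jacquet and Szpankowski [JS95] for biased memoryless sources, settling a conjecture of Ziv. The Markov case is studied in [JS20], where it is described as still open after several attempts. For LZ77, limit laws for a single match length are known [K98], but I know of none for $Z_n^{77}$.

### 1.3 New results

Write $Y^*=(Y-\mathbb EY)/\sqrt{\operatorname{Var}Y}$. Let $\mathcal N$ be standard normal and $d_W$ the Wasserstein-1 distance. The notation $\tilde O(x)$ means $O(x\log^Cn)$ for some constant $C$.

**Theorem 1.** For every source,
$$\operatorname{Var}\Big(K_n+\frac{\log n}{h^2}I_n\Big)+\operatorname{Var}\Big(D_n-\frac{\log n}{h^2}I_n\Big)=O(n\log^{3/2}n),\tag{1.1}$$
and, for both $Z_n=Z_n^{77}$ and $Z_n=Z_n^{78}$,
$$\operatorname{Var}(Z_n\log n-I_n)=O\Big(\frac{n(\log\log n)^2}{\log n}\Big).\tag{1.2}$$
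Consequently, for every non-uniform source,
$$\operatorname{Var}K_n\sim\operatorname{Var}D_n\sim\frac{\sigma^2}{h^4}\,n\log^2n,\qquad \operatorname{Var}Z_n^{77}\sim\operatorname{Var}Z_n^{78}\sim\frac{\sigma^2n}{\log^2n},$$
and
$$\big(-K_n^*,\ D_n^*,\ (Z_n^{77})^*,\ (Z_n^{78})^*,\ I_n^*\big)\xrightarrow{d}(\mathcal N,\mathcal N,\mathcal N,\mathcal N,\mathcal N).$$

**Theorem 2.** For every source and all large $n$, the covariance matrix $\Sigma_n$ of $(S_n,K_n)$ has both eigenvalues at least $cn$, where $c>0$, and $\operatorname{Var}S_n=O(n\log n)$. Uniformly in $(\alpha,\beta)\ne(0,0)$,
$$d_W\big((\alpha S_n+\beta K_n)^*,\mathcal N\big)=\tilde O(n^{-1/2}),$$
and the same bound holds for $D_n^*$. In particular, $\Sigma_n^{-1/2}(S_n-\mathbb ES_n,\,K_n-\mathbb EK_n)^{\mathsf T}$ converges to the standard bivariate normal law. Moreover:

**(a)** For the uniform source, $\Sigma_n=n\,\Sigma(\log_qn)+\tilde O(1)$ and $\operatorname{Var}D_n\sim\operatorname{Var}(K_n-S_n)$. Here $\Sigma$ is the continuous, 1-periodic, positive definite matrix function
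$$\Sigma(x)=\sum_{y\in q^{x+\mathbb Z}}\ \sum_{k\ge2}\frac{(1-q^{1-k})^2}{k!}\,y^{k-1}\,\mathbf a_k(y)\mathbf a_k(y)^{\mathsf T},\qquad \mathbf a_k(y)=\sum_{j\ge0}(j+1)e^{-q^jy}\begin{pmatrix}k-1-q^jy\\ k-q^jy\end{pmatrix}.$$

**(b)** Suppose the source is memoryless, with letter probabilities satisfying
$$\Big|1-\sum_ap_a^{1+it}\Big|\ge c|t|^{-C}\qquad(|t|\ge1)\tag{1.3}$$
for some $c,C>0$. Then $\operatorname{Var}S_n/n$ has a finite limit $V>\sigma^2/h^4$, and
$$\operatorname{corr}(S_n,K_n)\to\frac{\sigma}{h^2\sqrt V}\in(0,1).$$

**(c)** For memoryless bits with bias $p$, we have $\limsup_n\operatorname{Var}S_n/n=\infty$ for a residual set of $p\in(0,1)$.

Condition (1.3) holds if some ratio $\log p_a/\log p_b$ is irrational and not a Liouville number, so it holds for almost every memoryless source. Thus the asymptotic independence found in [FH] fails for suffix trees. So do two other familiar facts about biased tries: that the variance of the path length has order $n\log n$, and that the variance of the size is always linear.

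**Theorem 3.** For the uniform source, $(Z_n^{77})^*\xrightarrow{d}\mathcal N$ and
$$\operatorname{Var}Z_n^{77}\sim(\log_qn)^{-3}\int_0^n\omega(t)\,dt,$$
where $\omega(t)$ is the variance of the law on $\mathbb Z$ with distribution function $k\mapsto\exp(-tq^{-k})$.

The main tool is a theorem on general word statistics. Let $\nabla f(k)=f(k+1)-f(k)$, and fix constants $B$ and $r$. Call $F=\sum_wf_w(N_w)$ *admissible* if the functions $f_w$, which may depend on $n$, satisfy
$$f_w(0)=0,\qquad |f_w(1)|\le B\lambda_w,\qquad |\nabla f_w|\le B(1+\lambda_w),$$
and $\nabla f_w(k)=s_w$ for all $k\ge r$, where $|s_w|\le B$. Let $f_w^{[k]}$ be the $k$th derivative of $x\mapsto\mathbb Ef_w(\mathrm{Poisson}(x))$ at $x=\lambda_w$. Define
$$\Lambda_F=\sum_wf_w^{[1]}N_w,\qquad \Phi_k^F(z)=\sum_{u\subseteq z}f_u^{[k]},$$
where $u$ runs over the substrings of the word $z$, with multiplicity. Finally, put
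$$\gamma_k(z)=\Big(1-\sum_{a\in\mathcal A}\frac{P(az)^k}{P(z)^k}\Big)\Big(1-\sum_{a\in\mathcal A}\frac{P(za)^k}{P(z)^k}\Big),\qquad R(F,G)=\sum_{k\ge2}\frac1{k!}\sum_z\gamma_k(z)\lambda_z^k\,\Phi_k^F(z)\Phi_k^G(z).$$

**Theorem 4.** Uniformly over admissible $F$ and $G$:

1. $\mathbb EF=\sum_wf_w^{[0]}+\tilde O(1)$.
2. $\operatorname{Cov}(F,G)=\operatorname{Cov}(\Lambda_F,\Lambda_G)+R(F,G)+\tilde O(1)$, and $R(F,G)=O(n)$.
3. If $\operatorname{Var}F\ge cn$ for a fixed $c>0$, then $d_W(F^*,\mathcal N)=\tilde O(n^{-1/2})$.

Up to additive constants, $S_n$, $K_n$ and $I_n$ are admissible. So part 2 gives $\Sigma_n$ for every source, and part 1 improves the known error $O(n^{1-\varepsilon})$ in the means to a polylogarithm.

## 2. Preliminaries

Constants $c,C>0$ may depend on the source and on $B,r$. Put $\ell=\lceil\log^2n\rceil$. A quantity or an event is *negligible* if its size or probability is $O(n^{-A})$ for every $A$. A word of length at most $\ell$ is *rare* if $\lambda_w\le\ell^4$, and *frequent* otherwise. There are at most $n\ell$ frequent words.

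### 2.1 Elementary estimates

There are constants $0<\kappa\le\rho<1$ such that all $p(a,b)$ and $\pi_a$ lie in $[\kappa,\rho]$, and adding a letter at either end of a word multiplies its probability by a factor in $[\kappa,\rho]$. Occurrences of $u$ and $v$ on given disjoint intervals have joint probability at most $CP(u)P(v)$.

An infinite sequence has boundedly many prefixes with probability in any interval $[x,ex]$. Hence, for $g\ge0$,
$$\sum_w\lambda_w\,g(\lambda_w)\le Cn\sum_{m\in\mathbb Z}\ \sup_{[e^m,e^{m+1}]}g.\tag{2.1}$$
If $G_j$ is a function of $X_j,\dots,X_{j+m}$, exponential mixing gives
$$\operatorname{Var}\sum_jG_j\le C(m+1)\sum_j\operatorname{Var}G_j.\tag{2.2}$$
Revealing the later of two occurrences letter by letter gives
$$\mathbb P(N_w\ge2\text{ for some }w\text{ of length }m)\le n^2\rho^m.\tag{2.3}$$

We use coupling from the past [PW]. Let $U_i$, $i\in\mathbb Z$, be independent random maps $\mathcal A\to\mathcal A$, each with independent values and $\mathbb P(U_i(a)=b)=p(a,b)$. Each map is constant with positive probability, so $X_i=U_i(X_{i-1})$ defines the stationary chain. Fix a letter $a_0$ and put
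$$\hat X_i=U_i\circ\cdots\circ U_{i-\ell+1}(a_0).$$
Then $\hat X=X$ on $[-2n,2n]$ outside a negligible event. For $|w|\le\ell$, let $J_{w,j}$ indicate that $w$ occurs at $j$ in $\hat X$. It depends only on the $U_i$ with $|i-j|<\ell$.

**Lemma 5.** Outside a negligible event, every frequent word occurs at $\ell$ or more positions in $[1,n/2]$.

*Proof.* The indicators $J_{w,j}$ with $j\le n/2$ a positive multiple of $2\ell$ are independent, and their sum has mean at least $\ell^3/5$. By Chernoff's bound the sum is less than $\ell$ with probability at most $e^{-c\ell^3}$. Take a union bound over $w$. ∎

The next lemma controls all unwanted overlaps between rare words.

**Lemma 6.** The following bounds are uniform in all positions and in the integer $e\ne0$.

(a) $\displaystyle\sum_{w\text{ rare}}\mathbb P(w@0,\,w@e)=\tilde O(1/n)$.

(b) Let $Y,Y'$ be copies of the source that agree up to time $i$ and evolve independently afterwards. Then
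$$\sum_{u,v\text{ rare}}\mathbb P(u@j\text{ in }Y,\ v@j'\text{ in }Y')\ \mathbb P(u@j,\ v@(j'+e))=\tilde O(n^{-2}).$$

*Proof.* (a) We may assume $e>0$. Given $X_0,\dots,X_{e-1}$ and $|w|$, periodicity leaves only one candidate for $w$. If it is rare, it occurs at $e$ with conditional probability at most $C\ell^4/n$.

(b) Take $X$ independent of $(Y,Y')$, and fix $|u|$ and $|v|$. The sum is then the probability of a single event $E$.

Suppose $e>0$, and reveal the letters in the order $\dots,X_t,(Y_t,Y_t'),X_{t+1},\dots$. The event $E$ requires $Y_t=X_t$ at $|u|$ specified steps, and $X_t=Y'_{t-e}$ at $|v|$ other specified steps. Each requirement says that a letter being revealed equals one already revealed. For each of these steps, divide the indicator of the requirement by its conditional probability, and let $W$ be the product of these ratios. Then $\mathbb EW=1$. On $E$,
$$W\ge \frac{c}{P(u)P(v)}\ge \frac{cn^2}{\ell^8},$$
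so $\mathbb P(E)\le C\ell^8/n^2$.

If $e<0$, reveal $(Y_t,Y'_t)$ before $X_t$, and use the requirements $X_t=Y_t$ and $Y'_t=X_{t+e}$. Finally, sum over the $\ell^2$ pairs of lengths. ∎

### 2.2 Quoted inequalities

**Efron–Stein.** If $F$ is a function of independent variables and $F_i$ does not depend on the $i$th of them, then $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$. In particular, $F_i$ may be obtained by resampling that variable.

**Chen–Stein** [AGG, Theorem 2]. Let $(J_\alpha)$ be finitely many indicators. Suppose each $J_\alpha$ is independent of $(J_\beta)_{\beta\notin B_\alpha}$, where $\alpha\in B_\alpha$. The total variation distance between $(J_\alpha)$ and a family of independent Poisson variables with the same means is at most
$$4\sum_\alpha\Big(\sum_{\beta\in B_\alpha}\mathbb EJ_\alpha\,\mathbb EJ_\beta+\sum_{\beta\in B_\alpha\setminus\{\alpha\}}\mathbb EJ_\alpha J_\beta\Big).$$

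**Chatterjee** [C, Theorem 2.2]. Let $U=(U_1,\dots,U_m)$ have independent coordinates, and let $U'$ be an independent copy. A superscript indicates which coordinates are replaced by those of $U'$. Put $\Delta_jF(V)=F(V)-F(V^{\{j\}})$ and
$$T_A=\sum_{j\notin A}\Delta_jF(U)\,\Delta_jF(U^A),\qquad T=\frac12\sum_{A\subsetneq[m]}\frac{T_A}{\binom m{|A|}(m-|A|)}.$$
If $s^2=\operatorname{Var}F\in(0,\infty)$, then
$$d_W(F^*,\mathcal N)\le s^{-2}\sqrt{\operatorname{Var}T}+\tfrac12s^{-3}\sum_j\mathbb E|\Delta_jF(U)|^3.$$

## 3. Proof of Theorem 4

Write $G=\sum_wg_w(N_w)$. The derivative of $\mathbb Ef_w(\mathrm{Poisson}(x))$ equals $s_w$ plus $e^{-x}$ times a polynomial of degree less than $r$ with coefficients $O(1+\lambda_w)$. Together with $|f_w(1)|\le B\lambda_w$, this gives
$$|f_w^{[1]}|\le C\min(1,\lambda_w),\qquad |f_w^{[1]}-s_w|\le Ce^{-3\lambda_w/4},\qquad |f_w^{[k]}|\le Ck^re^{-3\lambda_w/4}\quad(k\ge2).\tag{3.1}$$
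We also use $\sum_{k\ge2}k^{2r}x^k/k!\le Cx^2e^{5x/4}$ for $x\ge0$.

### 3.1 The series $R$

There are $m+1$ ways to delete $m$ letters from the ends of $z$, and each gives a word $u$ with $\lambda_u\ge\lambda_z\rho^{-m}$. Therefore
$$\sum_{u\subseteq z}|f_u^{[k]}|\le Ck^re^{-2\lambda_z/3}\sum_{m\ge0}(m+1)e^{-\lambda_z\rho^{-m}/12}\le Ck^re^{-2\lambda_z/3}(1+|\log\lambda_z|)^2.\tag{3.2}$$
So $R$ converges absolutely, and by (2.1),
$$|R(F,G)|\le C\sum_z\lambda_z^2e^{-\lambda_z/12}(1+|\log\lambda_z|)^4=O(n).$$

Put $\theta(u,v,d)=n\,\mathbb P(u@0,\,v@d)$, which is at most $\min(\lambda_u,\lambda_v)$. We claim that
$$R(F,G)=\sum_{|d|<2\ell}\ \sum_{u,v\text{ rare}}\ \sum_{k\ge2}\frac{\theta(u,v,d)^k}{k!}f_u^{[k]}g_v^{[k]}+\tilde O(1).\tag{3.3}$$

The number $\gamma_k(z)P(z)^k$ is the probability that $k$ independent copies of the source all read $z$ on a given interval, and that this is a maximal interval on which they all agree. Summing it over all two-sided extensions $z$ of a word $y$, including $y$ itself, gives $P(y)^k$.

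Expand $\Phi_k^F(z)\Phi_k^G(z)$ over pairs of intervals, carrying words $u$ and $v$. Let $y$ be the word on the smallest interval containing both. After summing over extensions, each such configuration contributes $\sum_{k\ge2}\lambda_y^kf_u^{[k]}g_v^{[k]}/k!$ to $R$. For $0\le x\le\min(\lambda_u,\lambda_v)$, (3.1) gives
$$\sum_{k\ge2}\frac{x^k}{k!}\big|f_u^{[k]}g_v^{[k]}\big|\le Cx^2e^{-(\lambda_u+\lambda_v)/8}.\tag{3.4}$$

If the intervals are disjoint and the gap carries the possibly empty word $y_0$, then $\lambda_y\le C\lambda_u\lambda_vP(y_0)/n$. Since $\sum_{y_0}P(y_0)^2<\infty$ and $\sum_u\lambda_u^2e^{-\lambda_u/8}=O(n)$, these configurations contribute $O(1)$. Likewise, disjoint configurations contribute $O(1)$ for each $d$ on the right of (3.3).

If the intervals overlap, then $\lambda_y=\theta(u,v,d)$ for the corresponding shift $d$. For fixed $|u|,|v|,d$ we have $\sum_{u,v}\theta=n$ and $\theta\le n\rho^{\max(|u|,|v|)}$. By (3.4), the overlapping configurations in which one word is frequent or longer than $\ell$ contribute negligibly. This proves (3.3).

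### 3.2 Reduction, and the mean

By (2.3), the words of a given length $m>\ell$ contribute at most $Cn^2\rho^{m/2}$ to $\|F\|_2$. The total contribution of shorter words is deterministically bounded by a power of $n$. By Lemma 5, $F$ therefore differs from
$$\hat F=\sum_{w\text{ rare}}f_w(\hat N_w)+\sum_{w\text{ frequent}}s_w\hat N_w,\qquad \hat N_w=\sum_{j=1}^nJ_{w,j},$$
by a constant plus a variable of negligible $L^2$ norm. By (3.1), $\Lambda_F$ similarly reduces to $\sum_{w\text{ rare}}f_w^{[1]}\hat N_w+\sum_{w\text{ frequent}}s_w\hat N_w$.

The laws of $X$ and $\hat X$ on $[-2n,2n]$ are negligibly close in total variation. So in the sums over words below we may interchange their probabilities.

Chen–Stein and Lemma 6(a) give
$$\sum_{w\text{ rare}}d_{TV}\big(\hat N_w,\mathrm{Poisson}(\lambda_w)\big)\le C\sum_{w\text{ rare}}\Big(\ell\lambda_wP(w)+\sum_{e=1}^{2\ell}\theta(w,w,e)\Big)+o(1)=\tilde O(1).$$
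For rare $w$, the function $f_w(k)-s_wk$ is bounded by $\tilde O(1)$, and $\mathbb EN_w=\lambda_w$. Frequent and long words contribute negligibly to $\mathbb EF-\sum_wf_w^{[0]}$. This proves part 1.

In §§3.3 and 3.4 we work with $\hat F$ and $\hat G$, and drop the hats. Thus all words have length at most $\ell$, the function $f_w$ is linear for frequent $w$, and $|\nabla f_w|=\tilde O(1)$. Changing one $U_i$ changes $F$ by $\tilde O(1)$.

### 3.3 The covariance

Let $\mathbb E_i$ denote conditioning on $(U_t)_{t\le i}$, and let $\partial_i=\mathbb E_i-\mathbb E_{i-1}$. Then $\operatorname{Cov}(F,G)=\sum_i\mathbb E[\partial_iF\,\partial_iG]$, a sum with $n+O(\ell)$ nonzero terms.

**Step 1: linearize near $i$.** Let $M_w$ count the occurrences of $w$ at positions $j\in[1,n]$ with $|j-i|\ge3\ell$. Set
$$F_i=\sum_w\big[f_w(M_w)+\nabla f_w(M_w)(N_w-M_w)\big].$$
The difference $F-F_i$ is $\tilde O(1)$, and it vanishes unless a rare word occurs twice within distance $3\ell$ of $i$. By Lemma 6(a), $\mathbb E|F-F_i|=\tilde O(1/n)$.

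The $M_w$ and the $J_{w,j}$ with $|j-i|<\ell$ depend on disjoint sets of the variables $U_t$. Only these $J_{w,j}$ involve $U_i$. Hence
$$\partial_iF_i=\sum_{w,j}\mathbb E_i[\nabla f_w(M_w)]\ \partial_iJ_{w,j},$$
and
$$\operatorname{Cov}(F,G)=\sum_{i,j,j'}\sum_{u,v}\mathbb E[\partial_iJ_{u,j}\,\partial_iJ_{v,j'}]\,H_i(u,v)+\tilde O(1).\tag{3.5}$$
Here $j,j'\in[1,n]$ are at distance less than $\ell$ from $i$, and
$$H_i(u,v)=\mathbb E\big[\mathbb E_i\nabla f_u(M_u)\cdot\mathbb E_i\nabla g_v(M_v)\big].$$

**Step 2: approximate $H_i$.** For $0\le x\le\min(\lambda_u,\lambda_v)$, let $A_0,A_1,A_2$ be independent Poisson variables with means $x,\lambda_u-x,\lambda_v-x$. The generating function of $(A_0+A_1,A_0+A_2)$ is
$$\exp\big(\lambda_u(s-1)+\lambda_v(t-1)+x(s-1)(t-1)\big).$$
Expanding in $x$ gives
$$H_{u,v}(x):=\mathbb E[\nabla f_u(A_0+A_1)\nabla g_v(A_0+A_2)]=\sum_{k\ge0}\frac{x^k}{k!}f_u^{[k+1]}g_v^{[k+1]}.\tag{3.6}$$

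Fix $i,j,j'$, and put $d=j'-j$ and $\theta=\theta(u,v,d)$. We claim that $H_i(u,v)=H_{u,v}(\theta j/n)+\tilde O(\varepsilon_{u,v})$, where
$$\varepsilon_{u,v}=\frac1n+\sum_{0<|e|\le4\ell}\big[\theta(u,u,e)+\theta(v,v,e)+\theta(u,v,d+e)\big],$$
with every term that involves a frequent word omitted.

Suppose $u$ and $v$ are rare. Split $M_w=M_w^-+M_w^+$ into the occurrences to the left and to the right of $i$. Then
$$H_i(u,v)=\mathbb E\big[\nabla f_u(M_u^-+M_u^+)\,\nabla g_v(M_v^-+\tilde M_v^+)\big],$$
where $\tilde M_v^+$ is a copy of $M_v^+$, and $(M_u^-,M_v^-)$, $M_u^+$, $\tilde M_v^+$ are independent.

Adding or removing $O(\ell)$ positions changes these counts with probability $\tilde O(1/n)$. So we may take $M_u^-=\sum_{t=1}^jJ_{u,t}$ and $M_v^-=\sum_{t=1}^jJ_{v,t+d}$, and let each right-hand count run over $n-j$ positions. Apply Chen–Stein to each right-hand count, and to the family
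$$J_{u,t}J_{v,t+d},\qquad J_{u,t}(1-J_{v,t+d}),\qquad(1-J_{u,t})J_{v,t+d}\qquad(1\le t\le j),$$
with neighbourhoods $|t-t'|\le4\ell$. The three indicators with the same $t$ are mutually exclusive, so the total error is $\tilde O(\varepsilon_{u,v})$. The indicators of the first kind have total mean $\theta j/n$, up to a negligible error. This proves the claim for rare words.

If one word is frequent, its factor in $H_i$ is constant, and only the count of the other word needs approximating. If both are frequent, the claim is an identity.

**Step 3: sum the errors.** We have
$$\mathbb E[\partial_iJ_{u,j}\,\partial_iJ_{v,j'}]=\nu_i(u,v)-\nu_{i-1}(u,v),\qquad \nu_i(u,v)=\mathbb E[\mathbb E_iJ_{u,j}\,\mathbb E_iJ_{v,j'}].$$
Up to negligible total error, $\nu_i(u,v)$ is the first probability in Lemma 6(b), and its marginals are $\ell P(u)$ and $\ell P(v)$. Lemma 6(a) handles the terms $\theta(u,u,e)$ and $\theta(v,v,e)$, and Lemma 6(b) handles $\theta(u,v,d+e)$. Thus
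$$\sum_{u,v}(\nu_i+\nu_{i-1})(u,v)\,\varepsilon_{u,v}=\tilde O(1/n).$$

There are $\tilde O(n)$ triples $(i,j,j')$, so we may replace $H_i(u,v)$ by $H_{u,v}(\theta j/n)$ in (3.5). The new factor does not depend on $i$. Summing over $i$ gives
$$\operatorname{Cov}(F,G)=\sum_{|j-j'|<2\ell}\ \sum_{u,v}\operatorname{Cov}(J_{u,j},J_{v,j'})\,H_{u,v}(\theta j/n)+\tilde O(1).$$

**Step 4: identify the terms.** The constant term $H_{u,v}(0)=f_u^{[1]}g_v^{[1]}$ contributes $\operatorname{Cov}(\Lambda_F,\Lambda_G)$. The remainder $H_{u,v}(x)-H_{u,v}(0)$ vanishes unless both words are rare, and $|H_{u,v}'|\le C$ by (3.1).

In the remainder we may replace the covariance $\theta/n-P(u)P(v)$ by $\theta/n$, because $\sum_{u,v\text{ rare}}P(u)P(v)\theta=\tilde O(1/n)$. Dropping the restriction $j'\in[1,n]$ costs $\tilde O(1)$. For fixed $u,v,d$, comparison with an integral and (3.6) give
$$\frac\theta n\sum_{j=1}^n\big[H_{u,v}(\theta j/n)-H_{u,v}(0)\big]=\sum_{k\ge2}\frac{\theta^k}{k!}f_u^{[k]}g_v^{[k]}+O(\theta^2/n).$$
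These errors sum to $\tilde O(1)$. With (3.3), this proves part 2.

### 3.4 Normal approximation

We use Chatterjee's inequality. We have $|\Delta_jF|=\tilde O(1)$, and the weights in $T$ sum to $O(\log n)$. So it suffices to prove $\operatorname{Var}T_A=\tilde O(n)$ uniformly in $A$. By Efron–Stein, it suffices to show that resampling one $U_i$ or $U_i'$ changes only $\tilde O(1)$ summands of $T_A$, outside a negligible event.

Let $V$ be $U$ or $U^A$. The resampling changes at most coordinate $i$ of $V$. Take $j\notin A$ with $|j-i|\ge2\ell$. Changes at $i$ and at $j$ affect disjoint sets of starting positions, so they act additively on each $N_w$. Hence $\Delta_jF(V)$ can change only if the count of some rare word is affected by both. The change at $i$ affects at most $4\ell^2$ words.

For a fixed rare $w$ and $j\notin A$, consider the event that $w$ occurs at distance less than $\ell$ from $j$ in the text generated by $V$ or by $V^{\{j\}}$. It has probability at most $5\ell^5/n$. These events are independent as $j$ ranges over a residue class modulo $4\ell$. By Chernoff's bound, more than $\ell^5$ of them occur in one class with probability at most $e^{-c\ell^5}$.

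There are at most $q^{\ell+1}$ rare words. So, outside a negligible event, every rare word is affected by at most $4\ell^6$ indices $j$. This proves part 3. ∎

**Corollary 7.** For admissible $F$ we have $\operatorname{Var}(F-\Lambda_F)=O(n)$. If $|a_w|\le C\min(\lambda_w,\lambda_w^{-1})$, then $\operatorname{Var}\sum_wa_wN_w=O(n\log n)$. In particular, $\operatorname{Var}F=O(n\log n)$ if all $s_w$ vanish.

*Proof.* The statistic $F-\Lambda_F$ is admissible and has linear part zero, so Theorem 4 gives the first claim. In $\sum a_wN_w$, words longer than $C'\log n$ contribute $O(1)$ for large $C'$. The rest is a sum of $n$ bounded functions of $O(\log n)$ consecutive letters, so (2.2) applies. The last claim follows from (3.1). ∎

## 4. Suffix trees

The Poisson transforms for $S_n$ and $K_n$ are $\phi_S(x)=1-(1+x)e^{-x}$ and $\phi_K(x)=x(1-e^{-x})$. For $k\ge2$,
$$\phi_S^{(k)}(x)=(-1)^k(k-1-x)e^{-x},\qquad\phi_K^{(k)}(x)=(-1)^k(k-x)e^{-x}.\tag{4.1}$$
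Corollary 7 gives $\operatorname{Var}S_n=O(n\log n)$.

If $N_w'$ counts the occurrences lying wholly in $X_1\cdots X_n$, then $D_n=\binom{n+1}2-\sum_w(N'_w-1)_+$. Also $K_n-S_n=n-1+\sum_w(N_w-1)_+$. Words of length at most $\ell$ contribute at most $\ell^2$ to the difference of the two sums. By (2.3),
$$\|D_n+K_n-S_n-\text{constant}\|_2=\tilde O(1).\tag{4.2}$$

### 4.1 Proof of (1.1)

We have $\phi_K'(x)=\mathbf 1\{x\ge1\}+O(\min(x,1/x))$. By Corollary 7,
$$\operatorname{Var}\Big(K_n-\sum_{j=1}^n\tau_j\Big)=O(n\log n),\qquad \tau_j=\#\{k\ge1:nP(X_j\cdots X_{j+k-1})\ge1\}.$$
Put $W_j(k)=\sum_{i=j}^{j+k-1}(\xi_i-h)$ and $m=\lfloor h^{-1}\log n\rfloor$. Then $h\tau_j+W_j(\tau_j)=\log n+O(1)$, so
$$\tau_j=m-W_j(m)/h+e_j,\qquad |e_j|\le C+C|W_j(\tau_j)-W_j(m)|.$$

By the Poisson equation for the chain, $W_j$ is within $O(1)$ of a martingale with bounded increments. Moreover $\tau_j\le C\log n$ is a stopping time. Optional stopping gives first $\mathbb E|\tau_j-m|=O(\sqrt{\log n})$, and then
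$$\mathbb Ee_j^2\le C+C\,\mathbb E|\tau_j-m|=O(\sqrt{\log n}).$$
By (2.2), $\operatorname{Var}\sum_je_j=O(n\log^{3/2}n)$. Finally, $\sum_jW_j(m)=m(I_n-nh)+O(m^2)$. This proves the estimate for $K_n$, and (4.2) gives the one for $D_n$. ∎

### 4.2 Nondegeneracy and the limit law in Theorem 2

Let $F=\alpha S_n+\beta K_n$ with $\alpha^2+\beta^2=1$, and let $\phi=\alpha\phi_S+\beta\phi_K$. We show that
$$R(F,F)\ge cn\quad\text{uniformly in }\alpha,\beta.\tag{4.3}$$
By (4.1), $\phi''(0)=\alpha+2\beta$ and $\phi'''(0)=-2\alpha-3\beta$. These linear forms are independent. So there are constants $c_0,x_0>0$ such that, after changing the sign of $F$ if necessary, $\phi^{(k)}\ge c_0$ on $[0,x_0]$ for some $k\in\{2,3\}$.

Let $M$ be a large constant, let $n$ be large, and suppose $\kappa e^{-M}\le\lambda_z\le e^{-M}$. Deleting $i$ letters from the left of $z$ and $j$ from the right gives a word $u$ with
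$$\kappa e^{-M}\rho^{-i-j}\le\lambda_u\le e^{-M}\kappa^{-i-j}.$$
Hence at least $cM^2$ substrings have $\lambda_u\le x_0$.

For fixed $i$, the value $\lambda_u$ grows geometrically with $j$. So the terms with $\lambda_u>x_0$ contribute at most $C\exp(-\kappa e^{-M}\rho^{-i}/2)$ in absolute value to $\Phi_k^F(z)$. The sum of these bounds over $i$ is $O(M)$. Thus $\Phi_k^F(z)\ge c'M^2-CM\ge1$.

Every infinite sequence has such a prefix $z$, so these words have total probability at least one. Also $\gamma_k\ge(1-\rho)^2$, and all terms of $R(F,F)$ are nonnegative. This proves (4.3).

Theorem 4 now gives the eigenvalue bound and the uniform Wasserstein bound. The Cramér–Wold device gives the bivariate limit, and (4.2) gives the result for $D_n$.

### 4.3 Proof of Theorem 2(a)

For the uniform source, $f_w^{[1]}$ depends only on $|w|$, so $\Lambda_S$ and $\Lambda_K$ are constant. There are $n/y$ words $z$ with $\lambda_z=y=nq^{-m}$. For each of them, $\gamma_k(z)=(1-q^{1-k})^2$ and $\Phi_k(z)=\sum_{j<m}(j+1)\phi^{(k)}(q^jy)$.

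Extending the sums to all $j\ge0$ and all $m\in\mathbb Z$ adds only terms containing a factor $\phi^{(k)}(x)$ with $x\ge n$. Their total is negligible by the bounds of §3.1. Now use (4.1). Positive definiteness follows from (4.3) and continuity, and the claim about $D_n$ follows from (4.2). ∎

### 4.4 Proof of Theorem 2(b)

Put $x_a=-\log p_a$ and $L=\log n$. Let $\mu$ be the law of $x_{X_1}$, let $(T_k)_{k\ge0}$ be the random walk from $0$ with step law $\mu$, and let $\mathcal U=\sum_{k\ge0}\mu^{*k}$. By (1.3), $\mu$ is non-lattice. The key renewal theorem gives $\mathcal U*g(L)\to h^{-1}\int g$ for continuous, rapidly decreasing $g$.

Let $\psi(x)=\phi_S'(e^x)=e^xe^{-e^x}$ and $G_a=(\delta_{x_a}-\mu)*\mathcal U*\psi$. Then $|G_a(x)|\le C\min(1,e^x)$. When $X_i=a$ is revealed, the Doob martingale of $\Lambda_S$ has increment
$$\sum_{1\le j\le\min(i,n)}G_a(L-x_{X_j}-\dots-x_{X_{i-1}}).$$
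The indices $i\notin[\ell,n]$ contribute $\tilde O(1)$ to second moments. Therefore
$$\frac{\operatorname{Var}\Lambda_S}n=\sum_ap_a\,\mathbb E\Big(\sum_{k\ge0}G_a(L-T_k)\Big)^2+o(1),\qquad \frac{\operatorname{Cov}(\Lambda_S,I_n)}n=\sum_ap_a(x_a-h)\,\mathcal U*G_a(L)+o(1).\tag{4.4}$$

Write $\hat\mu(t)=\sum_ap_ae^{itx_a}$. The Fourier transform of $\psi$ is $\Gamma(1+it)$. By (1.3),
$$\Gamma(1+it)\,\frac{e^{itx_a}-\hat\mu(t)}{1-\hat\mu(t)}$$
is a Schwartz function, with value $-(x_a-h)/h$ at $0$. Its inverse transform $g$ satisfies $g-\mu*g=(\delta_{x_a}-\mu)*\psi$. Iterating, and using $\mu^{*k}*g\to0$ pointwise, gives $g=G_a$. So $G_a$ is a Schwartz function, and $\mathcal U*G_a(L)\to-(x_a-h)/h^2$.

The expectation in (4.4) equals $\mathcal U*[G_a\cdot(2\,\mathcal U*G_a-G_a)](L)$, so it converges too. Using Jensen's inequality for the lower bound, we get
$$\operatorname{Var}\Lambda_S/n\to V_1\ge\sigma^2/h^4,\qquad\operatorname{Cov}(\Lambda_S,I_n)/n\to-\sigma^2/h^2.$$

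Next, truncate $\Phi_k^S(z)$ to the substrings obtained by deleting at most $M$ letters from each end. By (3.2), (2.1) and dominated convergence, the resulting change in $R(S_n,S_n)/n$ tends to $0$ as $M\to\infty$, uniformly in $n$. After truncation, sum first over $k$ and over the first and last $M$ letters of $z$. The result has the form $\mathcal U*g_M(L)+o(1)$, with $g_M$ continuous and exponentially decreasing, so it converges. Hence $R(S_n,S_n)/n$ has a limit $V_2$, and $V_2>0$ by (4.3).

Theorem 4 gives $\operatorname{Var}S_n/n\to V=V_1+V_2$. Since $I_n$ is linear in the word counts, it also gives $\operatorname{Cov}(S_n,I_n)/n\to-\sigma^2/h^2$. By (1.1), $\|K_n^*+I_n^*\|_2\to0$, and the limit of the correlation follows. ∎

### 4.5 Proof of Theorem 2(c)

By Theorem 4, $\mathbb E_pS_n$ is within $\tilde O(1)$ of the mean size of a Poissonized trie. The asymptotics of the latter are classical (see [FHZ]). They show that $\mathbb E_pS_n/n\to1/h$ if $\log p/\log(1-p)$ is irrational. If this ratio is rational, $\mathbb E_pS_n/n$ is asymptotic to a continuous nonconstant periodic function of $\log n$. Both sets of parameters are dense.

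For fixed $n$, the variance $\operatorname{Var}_pS_n$ is continuous in $p$. If (c) fails, Baire's theorem gives a nondegenerate compact interval $\mathcal J\subset(0,1)$ on which $\operatorname{Var}_pS_n\le Cn$ for all $n$.

Let $S_n'$ count only the internal nodes of depth at most $\ell$. It depends on at most $n+\ell$ bits, and $\|S_n-S_n'\|_2\to0$ uniformly on $\mathcal J$ by (2.3). The Cramér–Rao inequality gives
$$\Big|\frac d{dp}\mathbb E_pS_n'\Big|\le\Big(\frac{(n+\ell)\operatorname{Var}_pS_n'}{p(1-p)}\Big)^{1/2}=O(n)$$
uniformly on $\mathcal J$. The functions $\mathbb E_pS_n'/n$ are thus equicontinuous and converge on a dense set. So they converge throughout $\mathcal J$, which contradicts the rational case. ∎

## 5. The LZ78 parsing

We measure phrases by their information content rather than by their length. Comparing code length with information content is a standard device in second-order source coding; see [K97].

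### 5.1 Dictionaries

A *dictionary* is a prefix-closed set $\mathcal D$ of words with $\sum_{w\in\mathcal D}P(w)<\infty$. Run the chain $Y_1=b,Y_2,\dots$, and let $\tau$ be the first $k$ with $Y_1\cdots Y_k\notin\mathcal D$. The *phrase* is $Y_1\cdots Y_\tau$, its *successor* is $Y_{\tau+1}$, and its *information* is
$$\iota=-\sum_{i=1}^\tau\log p(Y_i,Y_{i+1})=-\log P(Y_1\cdots Y_\tau)+O(1).$$
Put $m_{\mathcal D}(b)=\mathbb E\iota$ and $\Pi_{\mathcal D}(b,a)=\mathbb P(Y_{\tau+1}=a)$. The matrix $\Pi_{\mathcal D}$ is stochastic, with entries at least $\kappa$.

A *weight* is a function $W(\mathcal D)=\text{constant}+\sum_{w\in\mathcal D}c_wP(w)$ with $|c_w|\le C$. For $i\ge2$ we have $\{\tau\ge i\}=\{Y_1\cdots Y_{i-1}\in\mathcal D\}$. So $\mathbb E\sum_{i\le\tau}g(Y_i,Y_{i+1})$ is a weight for each fixed $g$. Taking $g=-\log p$, and then $g(x,y)=\mathbf 1\{y=a\}-\mathbf 1\{x=a\}$, shows that **all entries of $m_{\mathcal D}$ and $\Pi_{\mathcal D}$ are weights.**

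### 5.2 Independent stacks

For each letter $b$, take copies $Y^{b,1},Y^{b,2},\dots$ of the chain started at $b$, all independent. Start with $\mathcal T_{b,0}=\emptyset$. Let $w_{b,k}$ be the phrase cut from $Y^{b,k}$ by $\mathcal T_{b,k-1}$, with information $\iota_{b,k}$ and successor $a_{b,k}$. Put $\mathcal T_{b,k}=\mathcal T_{b,k-1}\cup\{w_{b,k}\}$. This is a digital search tree, and we call $(w_{b,k})_{k\ge1}$ *stack $b$*.

Choose an initial letter with law $\pi$. Output the first unused phrase of its stack, move to the stack named by that phrase's successor, and repeat. By the strong Markov property, this generates the source together with its LZ78 parsing. Stack constructions of this kind go back to [DF]. The role of the letters linking consecutive phrases is emphasized in [JS20].

**Lemma 8.** For $k\ge1$ we have $\mathbb E(\iota_{b,k}-\log k)^2\le C$, and $\operatorname{Var}W(\mathcal T_{b,k})\le C/k$ for every weight $W$.

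*Proof.* Drop the index $b$. Condition on $Y^k$, and let $P_j$ be the probability, given the first letter, of its prefix of length $j$. When independent strings are inserted, the time $t_j$ at which this prefix enters the tree is a sum of geometric variables with parameters $P_1,\dots,P_j$ (compare [AS]). Hence $\|t_j\|_3\le C/P_j$, and
$$\mathbb P(|w_k|\le j\mid Y^k)\le C(kP_j)^{-3},\qquad\mathbb P(|w_k|>j\mid Y^k)\le kP_j.$$
It follows that $\mathbb P(kP(w_k)>x)\le Cx^{-3}$ and $\mathbb P(kP(w_k)<x)\le Cx$. This proves the first assertion, and also $\mathbb EP(w_k)^2\le C/k^2$.

Let $\mathcal T^{(i)}$ be the tree built from $Y^1,\dots,Y^k$ with $Y^i$ omitted. We claim that the law of $(\mathcal T^{(i)},\mathcal T_k)$ does not depend on $i$.

To see this, swap $Y^i$ and $Y^{i+1}$ if $\mathcal T_{i-1}$ cuts different phrases from them, and otherwise do nothing. The condition is symmetric in the two strings, so this map preserves their joint law with the other strings. It leaves $\mathcal T_k$ unchanged, because insertions with different phrases commute. In both cases, omitting string $i$ before the map gives the same tree as omitting string $i+1$ after it. This proves the claim.

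Thus $(\mathcal T^{(i)},\mathcal T_k)$ has the law of $(\mathcal T_{k-1},\mathcal T_k)$. Efron–Stein gives $\operatorname{Var}W(\mathcal T_k)\le Ck\,\mathbb EP(w_k)^2\le C/k$. ∎

### 5.3 Proof of (1.2) for LZ78

Phrases are distinct, so $Z=Z_n^{78}\le M:=\lceil Cn/\log n\rceil$. Define the vectors $\zeta_{b,k}=\big(\iota_{b,k},(\mathbf 1\{a_{b,k}=a\})_{a\in\mathcal A}\big)$ and the error
$$\mathcal E=1+\sum_b\max_{m\le M}\Big|\sum_{k\le m}(\zeta_{b,k}-\mathbb E\zeta_{b,k})\Big|.$$
The conditional mean of $\zeta_{b,k}$ given the earlier strings of its stack is a vector of weights of $\mathcal T_{b,k-1}$. Split each summand into a martingale difference and the fluctuation of this conditional mean. Doob's inequality and Lemma 8 give
$$\|\mathcal E\|_2\le C\sqrt M+C\sum_{k\le M}k^{-1/2}=O\big(\sqrt{n/\log n}\big).\tag{5.1}$$

Let $n_b$ be the number of the first $Z$ phrases that come from stack $b$. By (2.3), outside a negligible event none of these phrases is longer than $\ell$, and then $Z\ge n/\ell$. Each successor equals $b$ with conditional probability at least $\kappa$. So, outside a negligible event, $n_b\ge\kappa n/(2\ell)$ for every $b$, and
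$$n_a=\sum_b\sum_{k\le n_b}\mathbf 1\{a_{b,k}=a\}+O(1),\qquad I_n=\sum_b\sum_{k\le n_b}\iota_{b,k}+O(\ell).\tag{5.2}$$

Take an independent copy of the whole construction, marked with primes, and put $\delta_b=n_b-n_b'$. Subtracting the two versions of the first equation in (5.2) gives
$$\delta=\delta\Pi+O(\mathcal E+\mathcal E').$$
Here row $b$ of $\Pi$ is the average of the unconditional laws of $a_{b,k}$ over $\min(n_b,n_b')<k\le\max(n_b,n'_b)$. If $\delta_b=0$, take this row to be $p(b,\cdot)$.

The matrix $\Pi$ is stochastic with entries at least $\kappa$, so
$$\|\delta\Pi\|_1\le(1-q\kappa)\|\delta\|_1+q\kappa\Big|\sum_b\delta_b\Big|.$$
Since $\sum_b\delta_b=Z-Z'$, we obtain
$$\|\delta\|_1\le|Z-Z'|+C(\mathcal E+\mathcal E').$$

For $k$ between $n_b$ and $n_b'$, Lemma 8 gives $\mathbb E\iota_{b,k}=\log n+O(\log\log n)$. The second equation in (5.2) therefore yields
$$|I_n-I_n'-(Z-Z')\log n|\le C\log\log n\,\big(|Z-Z'|+\mathcal E+\mathcal E'\big)+C\ell$$
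outside a negligible event. Since $\|I_n-I_n'\|_2=O(\sqrt n)$, this and (5.1) first give $\|Z-Z'\|_2=O(\sqrt n/\log n)$. Substituting back, the left side has $L^2$ norm $O(\log\log n\,\sqrt{n/\log n})$. Its second moment is $2\operatorname{Var}(Z\log n-I_n)$. ∎

## 6. The LZ77 parsing

Let $\mathcal F_t=\sigma(X_1,\dots,X_t)$. Let $\mathcal D_t$ consist of all prefixes of the periodic sequences $(X_s\cdots X_{t-1})^\infty$, $1\le s<t$. A prefix of $X_tX_{t+1}\cdots$ occurs at an earlier position exactly when it belongs to $\mathcal D_t$. So, given $\mathcal F_t$, a phrase starting at $t$ is cut by the dictionary $\mathcal D_t$ as in §5.1. Write $\iota_t$ for its information and $t^+$ for the position following it. These are defined whether or not the parsing has a phrase starting at $t$.

Put $n_0=\lceil n^{1/3}\rceil$, and consider $t\in[n_0,2n]$. By (2.3), and Lemma 5 applied with each $t$ in place of $n$, there is an event $\Omega$ with negligible complement on which:

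- for each such $t$, every word with $P(w)\ge\ell^5/t$ occurs at a position in $[1,t/2]$;
- no phrase starting in $[1,n]$ is longer than $\ell$.

### 6.1 Estimates for one phrase

The dictionary $\mathcal D_t$ is a union of fewer than $t$ paths, so
$$\mathbb P(\iota_t>\log t+x\mid\mathcal F_t)\le Ce^{-x}.\tag{6.1}$$
Call $t$ *good* if $\mathcal D_t$ contains all words with $P(w)\ge\ell^5/t$. This is an $\mathcal F_t$-measurable event that contains $\Omega$. For good $t$,
$$\iota_t\ge\log t-O(\log\log n),\qquad t^+-t\ge c\log n.\tag{6.2}$$

Let $\mathcal D_t'$ be the set of words occurring at a position in $[1,t]$, and let $|s-t|\le\ell$. Any two of $\mathcal D_t,\mathcal D_s,\mathcal D_t'$ differ in $O(\ell^2)$ words of length at most $\ell$. On $\Omega$, each of these words has probability less than $\ell^5/t$. The longer words in these dictionaries have total probability at most $Cn\rho^\ell$. Hence, for every weight $W$,
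$$|W(\mathcal D_t)-W(\mathcal D_s)|+|W(\mathcal D_t)-W(\mathcal D_t')|=\tilde O(1/t)\quad\text{on }\Omega.\tag{6.3}$$
These differences are always $O(\log n)$, because each dictionary has $O(n)$ words of each length.

Up to a constant, $tW(\mathcal D_t')$ is an admissible statistic for $t$ in place of $n$, with $f_w(k)=c_w\lambda_w\mathbf 1\{k\ge1\}$ and $s_w=0$. Corollary 7 and (6.3) give
$$\operatorname{Var}W(\mathcal D_t)=O(\log n/t).\tag{6.4}$$

### 6.2 Proof of (1.2) for LZ77

Write $m_t=m_{\mathcal D_t}$ and $\Pi_t=\Pi_{\mathcal D_t}$, and let $\bar m_t,\bar\Pi_t$ be their expectations. By (6.1) and (6.2), every entry of $\bar m_t$ is $\log t+O(\log\log n)$. Let $\mu_t$ be the mean of $\bar m_t$ under the stationary law of $\bar\Pi_t$, and put $g_t=\sum_{k\ge0}\bar\Pi_t^k(\bar m_t-\mu_t)$. Since the entries of $\bar\Pi_t$ are at least $\kappa$,
$$g_t-\bar\Pi_tg_t=\bar m_t-\mu_t,\qquad\mu_t=\log t+O(\log\log n),\qquad|g_t|=O(\log\log n).$$
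The stationary law and the fundamental matrix are Lipschitz functions on the stochastic matrices with entries at least $\kappa$. So (6.3) gives $|\mu_{t+1}-\mu_t|+|g_{t+1}-g_t|=\tilde O(1/t)$.

Let $\mathcal S$ be the set of phrase starts in $[n_0,n]$, and define
$$\eta_t=\frac{\iota_t-\mu_t+g_t(X_{t^+})-g_t(X_t)}{\mu_t},\qquad\beta_t=\mathbb E[\eta_t\mid\mathcal F_t].$$
We have $\iota_t=\sum_{t\le i<t^+}\xi_i$. On $\Omega$, replacing $\mu_t$ by $\mu_i$ within a phrase and telescoping the $g$ terms costs $\tilde O(1/t)$ per phrase. Thus
$$Z_n^{77}=\sum_{i=n_0}^n\frac{\xi_i}{\mu_i}-\sum_{t\in\mathcal S}(\eta_t-\beta_t)-\sum_{t\in\mathcal S}\beta_t+O(n^{1/3})\quad\text{on }\Omega.\tag{6.5}$$
All terms have polynomially bounded $L^4$ norms, so $\Omega^c$ contributes negligibly to the $L^2$ estimates below.

**The drift.** By the equation for $g_t$,
$$\mu_t\beta_t=(m_t-\bar m_t)(X_t)+\big((\Pi_t-\bar\Pi_t)g_t\big)(X_t).$$
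Put $e_t=|m_t-\bar m_t|+|\Pi_t-\bar\Pi_t|$. On $\Omega$, the points of $\mathcal S$ are at least $c\log n$ apart. So (6.3) gives
$$\sum_{t\in\mathcal S}e_t\le\frac C{\log n}\sum_{t=n_0}^{2n}e_t+\tilde O(1).\tag{6.6}$$
By (6.4), the right side has $L^2$ norm $O(\sqrt{n/\log n})$. Therefore
$$\Big\|\sum_{t\in\mathcal S}\beta_t\Big\|_2=O\Big(\frac{\sqrt n\,\log\log n}{\log^{3/2}n}\Big).\tag{6.7}$$

**The martingale.** Indexed by successive phrases, the variables $\eta_t-\beta_t$ are martingale differences. By (6.1) and (6.2), their conditional variances are $O((\log\log n/\log n)^2)$ for good $t$, and are always $O(1)$. Also $\mathbb E|\mathcal S|=O(n/\log n)$. So their sum satisfies the bound (6.7) too.

**The main term.** By (2.2),
$$\operatorname{Var}\Big(\log n\sum_{i=n_0}^n\frac{\xi_i}{\mu_i}-I_n\Big)\le Cn_0+C\sum_{i=n_0}^n\frac{(\log(n/i)+\log\log n)^2}{\log^2n}=O\Big(\frac{n(\log\log n)^2}{\log^2n}\Big).$$
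Multiplying (6.5) by $\log n$ proves (1.2). The remaining statements of Theorem 1 follow from (1.1), (1.2) and the central limit theorem for $I_n$. ∎

### 6.3 Proof of Theorem 3

For the uniform source, $\xi_i=h=\log q$ and $\Pi_t\equiv1/q$. By symmetry $\bar m_t$ is constant on $\mathcal A$, so $g_t=0$. The first sum in (6.5) is deterministic, and the estimates above show that
$$Z_n^{77}\log n/n\to h\quad\text{in }L^2.\tag{6.8}$$

The weight $m_{\mathcal D}(b)$ has $c_w=qh\,\mathbf 1\{w\text{ begins with }b\}$. The linear part of the corresponding admissible statistic is a bounded multiple of $\#\{j\le t:X_j=b\}$. So Corollary 7 improves (6.4) to $\operatorname{Var}m_t(b)=O(1/t)$. By (6.6), the drift now has $L^2$ norm $O(\sqrt n/\log^2n)$. Up to a constant and an error of this size, $-Z_n^{77}$ is the martingale sum
$$\sum_{t\in\mathcal S}\frac h{\mu_t}\big(\tau_t-\mathbb E[\tau_t\mid\mathcal F_t]\big),\qquad\tau_t=t^+-t.\tag{6.9}$$

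On the event $X_t=b$, for $k\ge1$,
$$\mathbb P(\tau_t>k\mid\mathcal F_t)=q^{1-k}\,\#\{w\in\mathcal D_t:|w|=k,\ w\text{ begins with }b\}.$$
The right side is a weight. By (6.3), (6.4) and part 1 of Theorem 4, it equals $1-e^{-tq^{-k}}$ up to an $L^2$ error $\tilde O(t^{-1/2})$. The values $k>\ell$ contribute negligibly to the moments of $\tau_t$. Hence
$$\|\operatorname{Var}(\tau_t\mid\mathcal F_t)-\omega(t)\|_2=\tilde O(t^{-1/2}).$$
So the sum of the conditional variances in (6.9) is $\sum_{t\in\mathcal S}h^2\omega(t)/\mu_t^2$, up to an $L^1$ error $\tilde O(\sqrt n)$.

The function $\omega$ is positive and continuous, and $\omega(qt)=\omega(t)$. Thus the functions $x\mapsto\omega(nx)$ are uniformly bounded, and equicontinuous on each interval $[\varepsilon,1]$. Also $\mu_t\ge c\log n$, and $\mu_t\sim\log n$ uniformly for $t\in[\varepsilon n,n]$. Apply (6.8) at the points of a fine partition of $[\varepsilon n,n]$, and then let $\varepsilon\to0$. This shows that the sum of the conditional variances, divided by
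$$s_n^2=\frac{h^3}{\log^3n}\int_0^n\omega(t)\,dt\asymp\frac n{\log^3n},$$
tends to $1$ in $L^1$.

By (6.1), the fourth moments of the increments in (6.9) sum to $O(n)=o(s_n^4)$. The martingale central limit theorem therefore applies. Since $\sqrt n/\log^2n=o(s_n)$, both the limit law and the variance asymptotics pass to $Z_n^{77}$. ∎
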